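\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\newcommand{\eps}{\epsilon}
\newcommand{\CONGEST}{\ensuremath{\mathsf{CONGEST}}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\title{Distributed Property Testing for $K_5$-Freeness in Constant Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distributed tester for $H$-freeness must accept networks that contain no copy of $H$, and reject networks from which an $\eps$-fraction of the edges must be deleted to destroy all copies. In the \CONGEST{} model, $O(1/\eps)$ rounds are known to suffice for every connected graph $H$ on at most five vertices, with the exception of $K_5$. For $K_5$ the best known bound is $O(m^{1/6}/\eps^{5/6})$, where $m$ is the number of edges.

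We show that $K_5$-freeness can also be tested in $O(1/\eps)$ rounds, and in $O(1)$ rounds whenever $\eps\ge m^{-1/20}$. For every larger clique we improve the known running time by a polynomial factor; for $K_6$ and constant $\eps$, the bound drops from $O(m^{1/4})$ to $m^{2/35+o(1)}$. Finally, we show that a super-constant lower bound for any clique and any fixed $\eps$ would imply a polynomially superlinear lower bound on the size of logarithmic-depth circuits.
\end{abstract}

\section{Introduction}

Property testing replaces the question of whether an object has a property by an easier one: does it have the property, or is it far from having it? We study this question in the \CONGEST{} model, where the object is the communication network and each link carries $O(\log n)$ bits per round. The property is $H$-freeness, for a fixed connected graph $H$. Since a copy of $H$ has constant diameter, the only obstacle to a fast algorithm is bandwidth.

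Fraigniaud, Rapaport, Salo and Todinca~\cite{FRST16} asked which graphs $H$ can be tested in a number of rounds that depends only on $\eps$. They showed that all 4-vertex graphs can, and that two natural families of testers fail on $C_5$ and $K_5$. Fischer, Gonen and Oshman~\cite{FGO17} (see also~\cite{Notes17}) then gave an $O(1/\eps)$-round tester for every $H$ that has an edge meeting all of its cycles. This left $K_5$ as the only open case on five vertices. For $K_s$ they obtained $O(m^{1/2-1/(s-2)}/\eps^{1/2+1/(s-2)})$ rounds, and to our knowledge this bound has not been improved for constant $\eps$.

\textbf{Our results.}
Our main result, Theorem~\ref{thm:five}, is that $K_5$-freeness can be tested with one-sided error in $O(1/\eps)$ rounds. Thus \emph{every} connected graph on at most five vertices has an $O(1/\eps)$-round tester. When $\eps\ge m^{-1/20}$, the running time for $K_5$ can be made independent of $\eps$ as well.

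For $s\ge6$ and constant $\eps$, Theorem~\ref{thm:large} lowers the exponent of $m$ from $\frac12-\frac1{s-2}$ to any constant greater than
\[
\alpha_s=\frac12-\frac{5s+1}{2(s^2-1)}.
\]
For $K_6$ this replaces $1/4$ by $2/35$, and for $K_7$ it replaces $3/10$ by $1/8$.

Both results use a \emph{dictionary} that can be built in constant time in an arbitrary network. If the relevant nodes have degree $d$, then the dictionary holds nearly $d^2$ entries, and each node can look up nearly $d$ of them at once. A lookup succeeds when the reader and the writer are joined by a short path that avoids a small exceptional set of edges. This lets a node inspect subgraphs to which it does not belong.

One would like a constant-time tester for all cliques. We neither prove nor refute this for $s\ge 6$, but Theorem~\ref{thm:barrier} gives an obstacle to refuting it. Any super-constant lower bound for $K_s$, at a fixed $\eps$, implies that detecting $K_{s-1}$ has no logarithmic-depth circuits of size $O(L^{1+1/s})$, where $L$ is the input length.

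\subsection{Related Work}

Distributed property testing in the present form is due to Censor-Hillel, Fischer, Schwartzman and Vasudev~\cite{CFSV16}, who treated triangles. The exact problem is much harder: detecting $K_s$ requires $\tilde\Omega(\sqrt n)$ rounds for $s\ge4$~\cite{CK18}, and listing all copies takes $\tilde O(n^{1-2/s})$ rounds~\cite{CCGL21}. We refer to the survey~\cite{CH22} for more background. The listing algorithms rely on expander decomposition and expander routing~\cite{CPZ19,GKS17}, which take super-constant time. Our dictionary takes their place.

Several of our ideas have earlier sources. Giving each node a tuple of vertex classes to search is the method of Dolev, Lenzen and Peled~\cite{DLP12}. Our procedure for low degrees is that of~\cite{FGO17}, and the layering by degree follows~\cite{BE10}. Censor-Hillel, Ghaffari and Kuhn~\cite{CGK14a,CGK14b} used vertex sampling and connected dominating sets to spread information in highly connected graphs. We also spread each item through its own sample of vertices, but we make no assumption of high connectivity and we need paths of constant length. The lemma that provides these paths is in the spirit of the edge-sampling lemma of~\cite{KKT95}, and its proof uses the sparse covers of Awerbuch and Peleg~\cite{AP90}.

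Circuit barriers of the kind in Section~\ref{sec:lower} were introduced for the congested clique by Drucker, Kuhn and Oshman~\cite{DKO14}. Eden et al.~\cite{EFFKO19} gave such a barrier to polynomial lower bounds for exact triangle detection in \CONGEST. For that problem super-constant lower bounds are known~\cite{AS25,DW26}, whereas our barrier applies to every super-constant bound.

\section{Preliminaries}
\label{sec:prelim}

The network $G=(V,E)$ is connected and has $n$ nodes. Identifiers and messages have $O(\log n)$ bits, randomness is private, and local computation is free. The nodes know $\eps$ and a bound $\bar n$ with $n\le\bar n\le n^{O(1)}$. We say that $G$ is \emph{$\eps$-far} from $K_s$-free if at least $\eps|E|$ edges must be deleted to make it $K_s$-free. A \emph{one-sided tester} never rejects a $K_s$-free graph, and on an $\eps$-far graph some node rejects with probability at least $2/3$.

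Fix $s\ge5$ and put $t=s-1$. We use a small constant $\eta>0$, chosen at the end, to absorb lower-order factors. For a parameter $m$ known to the nodes, let
\[
\tau=\lceil m^\eta\rceil,\qquad\text{and write } A\ll B \text{ if } \tau^{20s}A\le B .
\]
Hidden constants may depend on $s$ and $\eta$, and ``w.h.p.''\ means with probability $1-o(1)$ as $m\to\infty$. We may assume that $G$ is large, since graphs of bounded size are handled by exchanging neighbor lists for $O(1)$ rounds. We analyze our algorithms under the following assumption, with $m\le n^{O(1)}$.

\begin{property}\label{prop:packing}
$G$ has at most $m$ edges, and it contains a family $\mathcal Q$ of at least $\eps m/\tau$ edge-disjoint copies of $K_s$.
\end{property}

If $G$ is $\eps$-far from $K_s$-free, then a maximal edge-disjoint family has at least $\eps|E|/\binom s2$ members. Hence Property~\ref{prop:packing} holds for every $m$ between $|E|$ and $|E|^{1+\eta/2}$. For a small enough constant $\xi>0$, one of the $O(1)$ numbers $\lceil\bar n^{j\xi}\rceil\le\bar n^3$ lies in this interval. Nodes that do not know $|E|$ can try all these numbers. Wrong guesses are harmless: our procedures run on a fixed schedule, discard whatever does not fit in it, and reject only if $G$ contains $K_s$.

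Let $\kappa$ be an even constant with $\tau^{\kappa/2}\ge m^{10}$. We use three tail bounds for a sum $X$ of indicators with mean $\mu$.
\begin{itemize}
\item[(T1)] If the indicators are independent, then $\Pr[X>\tau(1+\mu)]\le2^{-\tau}$, by Chernoff's bound.
\item[(T2)] If they are $\kappa$-wise independent and $\mu\le R/\tau$, then $\Pr[X\ge\lceil R\rceil+\kappa]\le\tau^{-\kappa}$. This is Markov's inequality applied to $\binom X\kappa$, whose mean is at most $\mu^\kappa/\kappa!$.
\item[(T3)] If there are $\tau$ indicators and they are $\kappa$-wise independent, then $\Pr[|X-\mu|\ge\tau/20]=O(\tau^{-\kappa/2})$, by the $\kappa$-th moment bound.
\end{itemize}

We also use sparse covers, in the following form.

\begin{lemma}[\cite{AP90}]\label{lem:cover}
For every integer $k\ge1$, every graph $F$ on at most $\nu$ vertices has a family of rooted subtrees of depth $O(k)$ such that each ball of radius $2$ is contained in the vertex set of some tree, and each vertex belongs to $O(k\nu^{1/k})$ trees.
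\end{lemma}

We take $k=\lceil1/\eta\rceil$, and let the constant $\ell$ be twice the depth bound in this lemma.

\section{Building a Dictionary in Constant Time}
\label{sec:dict}

The idea is to associate a random set of nodes with each key, and to flood the value of the key inside that set. Writers and readers contact the set through a random neighbor in it. Congestion is low because an edge has both endpoints in few of the sets. We first show that nearby nodes usually contact nearby members of the set.

\subsection{Sampling vertices}

Let $\Gamma$ be a graph on $\nu$ vertices, and let $0<p\le1/100$. Form a set $Z$ by including each vertex independently with probability $p$. Each vertex $u$ that has a neighbor in $Z$ independently chooses a uniformly random such neighbor $\rho(u)$, its \emph{proxy}.

\begin{definition}[Reliable and strong edges]
An edge $uv$ of $\Gamma$ \emph{succeeds} if $\rho(u)$ and $\rho(v)$ exist and are at distance at most $\ell$ in $\Gamma[Z]$. The edge is \emph{reliable} if it succeeds with probability at least $0.9$, and \emph{strong} if it succeeds with probability at least $0.7$.
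\end{definition}

Being reliable or strong depends only on $\Gamma$ and $p$. The nodes need not know which edges have these properties.

\begin{lemma}\label{lem:sampling}
The number of edges of $\Gamma$ that are not reliable is $O(\nu^{1+1/k}/p)$.
\end{lemma}

\begin{proof}
Consider first any graph $F$ on at most $\nu$ vertices. For an edge $uv$ of $F$, choose independently a uniform neighbor $z\ne v$ of $u$ and a uniform neighbor $z'\ne u$ of $v$. Let $f_F(uv)$ be the probability that $z$ and $z'$ are at distance more than $\ell$ in $F-u-v$. If $u$ or $v$ has degree one, put $f_F(uv)=1$. We claim that
\begin{equation}\label{eq:claim}
\sum_{uv\in E(F)}f_F(uv)=O(\nu^{1/k})\cdot|V(F)|.
\end{equation}

Take the trees of Lemma~\ref{lem:cover}. Let $A(z)$ consist of $z$ and its ancestors in all trees that contain it, so that $|A(z)|\le D$ for some $D=O(\nu^{1/k})$. Both $z$ and $z'$ are within distance $2$ of $u$, so some tree contains both. The path between them in this tree has length at most $\ell$ and lies in $A(z)\cup A(z')$. It therefore survives in $F-u-v$ unless $u$ or $v$ belongs to $A(z)\cup A(z')$. At most $|V(F)|$ edges have an endpoint of degree one. Hence the sum in~\eqref{eq:claim} is at most
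\[
|V(F)|+\sum_{u:\,\deg_F(u)\ge2}\ \sum_{(z,v)}\frac{\mathbf 1[u\in A(z)]+\mathbf 1[v\in A(z)]}{\deg_F(u)-1},
\]
where $(z,v)$ ranges over ordered pairs of distinct neighbors of $u$. In the terms with $u\in A(z)$, each pair $(z,u)$ contributes at most $1$ after summing over $v$. These terms total at most $D|V(F)|$. In the terms with $v\in A(z)$, each $u$ contributes at most $D\deg_F(u)/(\deg_F(u)-1)\le2D$. This proves~\eqref{eq:claim}.

Now take $F=\Gamma[Z]$, and let $uv$ be an edge of $\Gamma$. The set $Z\setminus\{u,v\}$ is independent of whether $u$ and $v$ belong to $Z$. Consequently,
\[
\E\bigl[f_{\Gamma[Z]}(uv)\mid u,v\in Z\bigr]=\Pr[uv\text{ does not succeed}\mid u,v\notin Z].
\]
Call this quantity $\pi(uv)$. Taking expectations in~\eqref{eq:claim} gives $p^2\sum_{uv}\pi(uv)=O(\nu^{1/k})\cdot p\nu$. An edge that is not reliable has $\pi(uv)\ge0.1-2p\ge0.08$, and the lemma follows.
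\end{proof}

\subsection{Reading and writing}

Now let $\Gamma$ be a subgraph of the network in which each node knows its incident edges. Let $p\in[1/m,1/100]$ be a power of $1/2$, and let $1\le R\le m$. In an \emph{access}, each node of $\Gamma$ has a list of \emph{operations}. An operation either writes a value under a key or reads a key. Keys and values have $O(\log n)$ bits. Different nodes may read or write the same key, but each node writes a given key at most once.

\begin{lemma}\label{lem:dict}
An access can be performed in $O(R)$ rounds so that each read returns either $\bot$ or a value written under its key in that access. Suppose that
\begin{enumerate}
\item[(i)] at most $R/(\tau p)^2$ distinct keys are written, and
\item[(ii)] each node $u$ has at most $R\deg_\Gamma(u)/\tau^2$ operations.
\end{enumerate}
Then w.h.p.\ the following holds for all nodes $u,w$ joined by a walk of one or two strong edges: every read by $w$ of a key written by $u$ returns a value.
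\end{lemma}

\begin{proof}
Replace each key by $\tau$ \emph{replicas}, formed by appending an index in $[\tau]$. Each node $z$ picks a fresh $\kappa$-wise independent function $h_z$ from replicas to $\{0,1\}$ that takes the value $1$ with probability $p$. Using polynomials of degree less than $\kappa$ over a field of characteristic two, $h_z$ is described by $O(\log n)$ bits, which $z$ sends to its neighbors. For a replica $x$, put $Z_x=\{z:h_z(x)=1\}$. Each node knows which of its neighbors are in $Z_x$, and can choose a proxy $\rho_x(u)$ among them.

For each $x$, the set $Z_x$ and the proxies are distributed exactly as in the previous subsection. The experiments for any $\kappa$ distinct replicas are independent. The nodes run the following steps for all replicas in parallel.
\begin{enumerate}
\item Each writer $u$ sends its value to $\rho_x(u)$.
\item For $2\ell$ phases, each node of $Z_x$ that holds a value for $x$ sends one such value to its neighbors in $Z_x$.
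\item Each reader $w$ asks $\rho_x(w)$ for a value, and the proxy replies.
\end{enumerate}
A read returns any value obtained for one of its replicas, or $\bot$ if there is none. Each step or phase allows $\lceil R\rceil+\kappa$ messages in each direction on each edge, and drops the excess. This gives the running time and the first assertion.

By symmetry, $\Pr[\rho_x(u)=z]\le1/\deg_\Gamma(u)$ for each neighbor $z$ of $u$. By (ii), the expected number of writes and requests sent from $u$ to $z$ is thus at most $R/\tau$. In Step~2, an edge carries only replicas $x$ of written keys for which both of its endpoints are in $Z_x$. By (i), the expected number of these is at most $\tau p^2\cdot R/(\tau p)^2=R/\tau$. By (T2) and a union bound, w.h.p.\ nothing is dropped.

Finally, let $u$ and $w$ be joined by a walk of at most two strong edges. For each replica, all edges of the walk succeed with probability at least $0.4$. When they do, $\rho_x(u)$ and $\rho_x(w)$ are within distance $2\ell$ in $\Gamma[Z_x]$, so $w$ obtains a value. By (T3), this fails for all $\tau$ replicas of a key with probability $O(m^{-10})$. A union bound over the $O(m^2)$ reads completes the proof.
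\end{proof}

\section{Testing $K_s$-Freeness}
\label{sec:cliques}

In this section we prove our two upper bounds. In their statements, $m$ is the number of edges.

\begin{theorem}\label{thm:five}
For every $\eps>0$ there is a one-sided tester for $K_5$-freeness that runs in $O(1/\eps)$ rounds. If $\eps\ge m^{-1/20}$, then $O(1)$ rounds suffice. Neither tester needs to know $m$.
\end{theorem}

Together with the tester of~\cite{FGO17,Notes17} for the other graphs, this gives:

\begin{corollary}
For every connected graph $H$ on at most five vertices, $H$-freeness can be tested with one-sided error in $O(1/\eps)$ rounds.
\end{corollary}

\begin{theorem}\label{thm:large}
For every $s\ge6$ and $\delta>0$ there is $c>0$ such that, if $\eps\ge m^{-c}$ and the nodes know $m$, then $K_s$-freeness can be tested with one-sided error in $O(m^{\alpha_s+\delta})$ rounds.
\end{theorem}

\subsection{Algorithm overview}

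Think of $s=5$, constant $\eps$, and a $d$-regular graph. A typical node $v$ of $\mathcal Q$ has $\Omega(d)$ disjoint copies of $K_4$ among its neighbors. With the dictionary, each neighbor of $v$ can read the subgraph induced by about $\sqrt d$ random neighbors of $v$. This subgraph contains one of the copies with probability about $d\cdot(d^{-1/2})^4=1/d$, and there are $d$ neighbors trying. So a single node $v$ almost suffices.

To pay for the overhead of the dictionary we need a small polynomial gain. If $d$ is well below $\sqrt m$, we get it by serving several nodes $v$ at once. If $d$ is close to $\sqrt m$, we get it by sampling from the whole graph instead of a neighborhood. If $d$ is small, the dictionary is unnecessary. We now set up these three cases for irregular graphs.

\paragraph*{Scales.}
For $d\ge1$ let $V_0(d)=V$, and for $i=0,1,2$ let $V_{i+1}(d)$ be the set of nodes of $V_i(d)$ with at least $d$ neighbors in $V_i(d)$. These sets can be computed in $O(1)$ rounds. We have $V_3(1)=V$ and $|V_1(d)|\le2m/d$, so $V_3(d)$ is empty when $d>\sqrt{2m}$.

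A \emph{scale} is a power $d$ of $\tau$ with $1\le d\le\sqrt{2m}$. For every clique there is a scale $d$ such that the clique is contained in $V_3(d)$ but not in $V_3(\tau d)$. There are $O(1)$ scales, and the algorithm tries all of them. For the analysis, fix a scale $d$ for which the family $\mathcal Q_d\subseteq\mathcal Q$ of such cliques has size $\Omega(\eps m/\tau)$. Write $V_i=V_i(d)$.

Call a node $v\in V_3\setminus V_3(\tau d)$ a \emph{candidate}. Its \emph{level} is the largest $i$ with $v\in V_i(\tau d)$. If $v$ has level $i$, let $\Out(v)$ be its set of neighbors in $V_3\cap V_i(\tau d)$. Then $|\Out(v)|<\tau d$. In each clique of $\mathcal Q_d$ choose a candidate of minimum level, the \emph{apex}. The other $t$ nodes of the clique belong to the set $\Out(v)$ of its apex $v$.

\paragraph*{Good cliques.}
Suppose that $1\ll\eps d$. We use the dictionary on $\Gamma=G[V_1]$, with $p$ the power of $1/2$ satisfying
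\[
\tau^3/(\eps d)\le p<2\tau^3/(\eps d).
\]
Condition (i) of Lemma~\ref{lem:dict} then holds whenever
\begin{equation}\label{eq:capacity}
\text{the number of distinct keys written is at most } R\eps^2d^2/\tau^9.
\end{equation}
All degrees in $\Gamma$ are at most $2m/d$. Only nodes of $V_2$ will have operations, and their degrees in $\Gamma$ are at least $d$.

A clique of $\mathcal Q_d$ is \emph{good} if all its edges are reliable and its apex has at least $d/2$ reliable edges to $V_2$. We call the other endpoints of these edges the \emph{helpers} of the clique. Each helper is joined to each node of the clique by a walk of one or two reliable edges.

\begin{lemma}\label{lem:good}
If $1\ll\eps d$, then there are at least $\eps m/\tau^2$ good cliques.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sampling}, the number of unreliable edges is $U=O(\tau m/(dp))=O(\eps m/\tau^2)$. At most $U$ cliques of $\mathcal Q_d$ contain such an edge. An apex $v$ has at least $d$ edges to $V_2$. If fewer than $d/2$ of them are reliable, then more than half of them are unreliable. Each clique of $\mathcal Q_d$ through $v$ uses its own edge from $v$ to $V_2$, so the number of these cliques is then at most twice the number of unreliable edges at $v$. This excludes at most $4U$ more cliques. Since $|\mathcal Q_d|=\Omega(\eps m/\tau)$, the lemma follows.
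\end{proof}

\subsection{Searching directly}

\begin{lemma}\label{lem:direct}
If $R\ge1$ and $(d/R)^{s-2}\ll\eps m$, then w.h.p.\ a copy of $K_s$ is found in $O(R)$ rounds.
\end{lemma}

\begin{proof}
Each candidate $v$ colors the nodes of $\Out(v)$ independently and uniformly with $T=\lceil\tau^2d/R\rceil$ colors. By (T2), w.h.p.\ all color classes have size at most $\lceil R\rceil+\kappa$. Node $v$ sends the list of each class to its members, who report their neighbors in the list. Thus $v$ finds every clique with apex $v$ whose other nodes have the same color.

If $T=1$ we are done. Otherwise $T\le2\tau^2d/R$. Each clique of $\mathcal Q_d$ is monochromatic in this sense with probability $T^{-(s-2)}$. These events are independent because the cliques are edge-disjoint. Their probabilities sum to at least $(\eps m/\tau^2)(R/(2\tau^2d))^{s-2}\ge\tau$.
\end{proof}

\subsection{Sampling neighborhoods}

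Let $g$ be a parameter with $d\le g\le d^2$. Each candidate independently becomes a \emph{leader} with probability $\lambda=\tau^4g/(\eps m)$. Each leader $v$ forms a \emph{sample} by keeping each node of $\Out(v)$ independently with probability $g^{-1/t}$. Put
\[
N=\lceil2\tau^2dg^{-1/t}\rceil .
\]

\begin{lemma}\label{lem:leaders}
Suppose that $1\ll\eps d$ and $\lambda\le1$. Then w.h.p.\ there are at most $3\tau^5g/(\eps d)$ leaders, every sample has at most $N$ nodes, and some good clique consists of its apex, which is a leader, and $t$ nodes of that leader's sample.
\end{lemma}

\begin{proof}
The first two claims follow from (T1), because there are at most $2m/d$ candidates and $dg^{-1/t}\ge1$. Let $c_v<\tau d\le\tau g$ be the number of good cliques with apex $v$. Apart from $v$, these cliques are vertex-disjoint. The probability that $v$ is a leader and samples one of them is therefore
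\[
\lambda\bigl(1-(1-1/g)^{c_v}\bigr)\ge\frac\lambda2\min\{1,c_v/g\}\ge\frac{\lambda c_v}{2\tau g}.
\]
These events are independent for different $v$. By Lemma~\ref{lem:good}, their probabilities sum to at least $\tau/2$.
\end{proof}

\begin{lemma}\label{lem:link}
Suppose that $1\le R\le m$, $d\le g\le d^2$, and
\[
1\ll\eps d,\qquad gd\ll\eps m,\qquad g^{1-2/t}\ll R\eps^3d,\qquad(d/R)^{t/2}\ll gd .
\]
Then w.h.p.\ a copy of $K_s$ is found in $O(R)$ rounds.
\end{lemma}

\begin{proof}
Choose leaders and samples as above; the second hypothesis gives $\lambda\le1/d$. Each leader $v$ announces itself to its neighbors, numbers its sample $u_1,u_2,\ldots$, and tells each $u_i$ its index. Let $b=\min\{N,\lfloor\sqrt{Rd}/\tau^2\rfloor\}$. For all leaders in parallel, we perform two accesses.
\begin{enumerate}
\item Leader $v$ writes the identifier of $u_j$ under the key $(v,j)$, for each $j$. Each $u_i$ reads $(v,1),\ldots,(v,N)$.
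\item For each $j\in(i,N]$, node $u_i$ writes a bit under the key $(v,i,j)$. The bit is $1$ if $u_i$ has learned the identifier of $u_j$ and is adjacent to it, and $0$ otherwise. Each neighbor $w\in V_2$ of $v$ picks a uniform $b$-element subset of $[N]$ and reads the bits of all pairs in this subset.
\end{enumerate}
Node $w$ rejects if it sees $t$ indices all of whose pairs have bit $1$. The corresponding nodes, together with $v$, form a copy of $K_s$.

We check the conditions of Lemma~\ref{lem:dict}. By Lemma~\ref{lem:leaders} and the third hypothesis, w.h.p.\ the number of keys written is
\[
O\Bigl(\frac{\tau^5g}{\eps d}\,N^2\Bigr)=O\bigl(\tau^9g^{1-2/t}d/\eps\bigr),
\]
which satisfies~\eqref{eq:capacity}. By (T1), w.h.p.\ each $u\in V_2$ is equal or adjacent to at most $3\tau\deg_\Gamma(u)/d$ leaders. For each of them it performs at most $N+b^2/2\le Rd/\tau^4$ operations per access. Here we used $N\le3\tau^2d^{1-1/t}$ and $d^{1/t}\ge\tau^{20}$. So condition (ii) holds too.

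Consider the good clique given by Lemma~\ref{lem:leaders}. W.h.p.\ its non-apex nodes learn each other's identifiers in the first access. In the second access, any helper whose subset contains their $t$ indices then rejects. A helper picks such a subset with probability $1$ if $b=N$, and otherwise with probability
\[
\Omega\bigl((b/N)^t\bigr)=\Omega\bigl(\tau^{-4t}g(R/d)^{t/2}\bigr)\ge\tau/d,
\]
by the last hypothesis. There are at least $d/2$ helpers and their choices are independent, so w.h.p.\ one of them rejects.
\end{proof}

\subsection{Sampling the whole graph}

\begin{lemma}\label{lem:global}
Suppose that $1\le R\le m$ and
\[
1\ll(\eps m)^{1/s}\ll\eps d,\qquad m\ll d^3,\qquad\frac m{(\eps md)^{2/s}}\ll Rd,\qquad\frac m{(\eps m)^{2/s}}\ll R\eps^2d^2 .
\]
Then w.h.p.\ a copy of $K_s$ is found in $O(R)$ rounds.
\end{lemma}

\begin{proof}
Put
\[
q=\tau(\eps m)^{-1/s},\qquad T=\lceil(d/\tau)^{1/s}\rceil,\qquad S=\lfloor Rd/\tau^3\rfloor .
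\]
Each node of $V_3$ is sampled independently with probability $q$. A sampled node picks a uniform color in $[T]$ and announces it. We then perform one access.

Each edge with both endpoints sampled is written, as a value, by its endpoint with the smaller identifier. Its key consists of the unordered pair of colors of its endpoints and an independent uniform \emph{slot} in $[S]$. Each $w\in V_2$ picks a uniform sequence of $s$ colors and reads all keys whose two colors occur in this sequence. It rejects if the edges it receives contain $K_s$.

The expected number of edges written is at most $mq^2$. By Markov's inequality, w.h.p.\ it is at most $\tau mq^2$, which satisfies~\eqref{eq:capacity} by the last hypothesis. Each node $u$ makes at most $s^2S$ reads, and by (T1) at most $\tau(1+q\deg_\Gamma(u))$ writes w.h.p. Since $q\le\tau^{1-20s}$ and $\deg_\Gamma(u)\ge d\ge\tau^{20s}$, condition (ii) of Lemma~\ref{lem:dict} holds.

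Let $P\ge\eps m/\tau^2$ be the number of good cliques, and let $X$ count those whose nodes are all sampled. Its mean is $\mu=Pq^s\ge\tau^{s-2}$. Two good cliques share at most one node, and each node is in at most $2m/d$ of them. Hence
\[
\frac{\Var X}{\mu^2}\le\frac1\mu+\frac{2sm}{dPq}\le\frac1\mu+\frac{2s\tau(\eps m)^{1/s}}{\eps d}=o(1),
\]
and w.h.p.\ $X\ge\mu/2$.

Next we bound collisions between keys. A node is sampled with a given color with probability $\theta=q/T\le\tau^2(\eps md)^{-1/s}$. The hypotheses give $m\theta^2=o(S)$ and $m/d^2\le S$. Multiplying these and taking square roots gives $m\theta/d=o(S)$.

Condition on a good clique $K$ being sampled, and on its colors. Among the edges of $\Gamma$, at most $m$ have no endpoint in $K$, at most $2sm/d$ have one, and $O(1)$ have two. So the probability that an edge of $K$ shares its key with another edge is
\[
O\Bigl(\frac{m\theta^2+m\theta/d+1}{S}\Bigr)=o(1).
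\]
By Markov's inequality, w.h.p.\ fewer than $\mu/2$ sampled good cliques suffer a collision.

Thus w.h.p.\ there is a sampled good clique $K$ whose edges all have unique keys. Any helper of $K$ that picks the colors of $K$ receives all its edges and rejects. Each of the at least $d/2$ helpers does so independently with probability at least $T^{-s}\ge\tau/(2^sd)$.
\end{proof}

\subsection{Combining the three procedures}

At each scale the nodes run a procedure whose hypotheses hold, if there is one. They can determine this from $m,\eps,R$ and $d$. It remains to show that there always is one. Write
\[
\eps=m^{-a},\qquad R=m^r,\qquad d=m^y,\qquad g=m^\gamma,
\]
where $0\le y\le0.501$. The hypotheses of Lemmas~\ref{lem:direct}, \ref{lem:link} and~\ref{lem:global} correspond, respectively, to the systems
\begin{align*}
\text{(D)}\quad&(s-2)(y-r)<1-a;\\[2pt]
\text{(N)}\quad&y\le\gamma\le2y,\quad a<y,\quad\gamma+y<1-a,\quad\bigl(1-\tfrac2t\bigr)\gamma<r+y-3a,\quad\tfrac t2(y-r)<\gamma+y;\\[2pt]
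\text{(W)}\quad&0<\tfrac{1-a}s<y-a,\quad y>\tfrac13,\quad1-\tfrac{2(1-a+y)}s<r+y,\quad1-\tfrac{2(1-a)}s<r+2y-2a .
\end{align*}
It suffices to satisfy one system with a fixed positive margin in each strict inequality. Taking $\eta$ small enough in terms of this margin then gives the required relations $\ll$. Whenever we use (N) or (W) below, we have $r\le1$.

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $s=5$. All margins in this proof are at least $0.001$.

First take $R=1/\eps$, so that $r=a$. If $y\le0.33+2a/3$, then (D) holds. Assume from now on that $y>0.33+2a/3$, which implies $a<0.26$. There are two cases.
\begin{enumerate}
\item[I.] $7y+3a\ge3.02$. The last two inequalities of (W) read $7y+3a>3$ and $2y>0.6+1.4a$. The first of these holds by assumption. The second holds because $2y-0.6-1.4a>0.06-a/15>0.04$. Also $(1-a)/5>0.14$, and
\[
y-a-\tfrac{1-a}5>0.13-\tfrac{2a}{15}>0.09 .
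\]
Finally, $3a<4.5(y-0.33)$ gives $11.5y>4.505$, so $y>0.39$. Thus (W) holds.
\item[II.] $7y+3a<3.02$. Then $y<0.432$. Substituting $y>0.33+2a/3$ gives $a<0.093$. Take $\gamma=y+0.01$. Then $\gamma+y+a<0.97$ and $2(y-a)\le\gamma+y-0.01$. Moreover,
\[
r+y-3a-\tfrac\gamma2=\tfrac y2-2a-0.005>0.16-\tfrac{5a}3>0.005 .
\]
The first two conditions of (N) are immediate, so (N) holds.
\end{enumerate}

Now let $a\le0.05$ and take $R=1$, so that $r=0$. If $y\le0.315$, then (D) holds. If $0.315<y\le0.46$, take $\gamma=y+0.005$. Then $\gamma+y\le0.925$, $y-3a-\gamma/2\ge0.005$ and $2y=\gamma+y-0.005$, so (N) holds. If $y>0.46$, the last two inequalities of (W) read $0.6+0.4a<1.4y$ and $0.6+2.4a<2y$. Both hold, as do the others.

In both settings $R$ does not depend on $m$, so the nodes can try all guesses for $m$ as in Section~\ref{sec:prelim}. The correct guess satisfies $m\ge|E|$, so $\eps\ge|E|^{-1/20}$ implies $a\le0.05$.
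\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We may assume that $\delta$ is small in terms of $s$. Let $r=\alpha_s+\delta$. We check the systems at $a=0$, with margins bounded below in terms of $s$ and $\delta$. Since they are linear in $a$, they then hold for all $a\le c$, for some $c>0$. Put
\[
y_*=\frac{s^2-s+2}{2(s^2-1)}\in(0.45,\,0.5),\qquad\beta=\frac{1-y_*}{y_*}\in(1,2).
\]
Direct calculation gives
\begin{equation}\label{eq:ident}
y_*-\alpha_s=\frac2t,\qquad\Bigl(1+\frac2s\Bigr)y_*+\alpha_s=1-\frac2s,\qquad\beta\Bigl(1-\frac2t\Bigr)\le1,
\end{equation}
where the last inequality reduces to $5s\ge7$.

If $y\le1/(s-2)$, then (D) holds because $r>0$.

If $1/(s-2)<y\le y_*$, take $\gamma=\beta y-\delta$, which lies in $[y,2y]$. Then $\gamma+y=y/y_*-\delta\le1-\delta$, and $(1-2/t)\gamma\le y<r+y$. Since $y-\alpha_s\le(y/y_*)(y_*-\alpha_s)$, we also have
\[
\frac t2(y-r)\le\frac y{y_*}-\frac{t\delta}2=\gamma+y-\Bigl(\frac t2-1\Bigr)\delta .
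\]
So (N) holds.

If $y>y_*$, the second identity in~\eqref{eq:ident} gives $1-2(1+y)/s\le r+y-\delta$. As $2y/s<y$, this also gives $1-2/s\le r+2y-\delta$. The other conditions of (W) follow from $y>0.45$.
\end{proof}

\section{Towards Lower Bounds}
\label{sec:lower}

Theorem~\ref{thm:large} leaves open whether $K_6$ and larger cliques can be tested in constant time. We now show that a negative answer would imply a circuit lower bound. Circuits here are Boolean, with gates of fan-in at most two.

\begin{theorem}\label{thm:barrier}
Let $s\ge6$. Suppose that deciding whether an $N$-vertex graph contains $K_{s-1}$ has circuits of depth $O(\log N)$ and size $O(N^{2+2/s})$. Then $K_s$-freeness has a one-sided tester that runs in $(1/\eps)^{O(1)}$ rounds.
\end{theorem}

We do not expect such circuits to exist for large $s$, but we know of no proof that they do not. The idea is to let the neighbors of a leader evaluate the circuit on its sample.

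\begin{proof}
If $\eps<1/\tau$, then $m<\eps^{-1/\eta}$. An initial exchange of neighbor lists for $O(\eps^{-1/\eta})$ rounds handles this case. So assume that $\eps\ge1/\tau$, and take $R=1$. For small $\eta$, Lemma~\ref{lem:direct} handles the scales $d\le m^{1/t}$.

For $d>m^{1/t}$, choose leaders and samples with $g=d$. By Lemma~\ref{lem:leaders}, w.h.p.\ there are at most $3\tau^6$ leaders, and one of them samples a good clique. Here $N=O(\tau^2d^{1-1/t})$, so the circuit for $N$-vertex graphs has size
\[
W=O\bigl(\tau^5d^{\,2-4/(st)}\bigr).
\]
For small $\eta$ we have $1\ll\eps d$, $N\ll d$ and $W\ll d^2$. All nodes can find the same circuit by exhaustive search.

\emph{Certifying neighbors.}
Each leader $v$ writes a value under the key $v$, and its neighbors in $V_2$ read this key. We run this access with $\ell$ flooding phases instead of $2\ell$. W.h.p.\ no message is dropped, and then a neighbor $w$ obtains a value for a replica exactly when the edge $vw$ succeeds for that replica. Call $w$ \emph{certified} by $v$ if it obtains values for at least $0.8\tau$ replicas; it reports this to $v$. By (T3), w.h.p.\ $w$ is certified whenever $vw$ is reliable, and $vw$ is strong whenever $w$ is certified.

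Each leader removes the uncertified nodes from its sample, and gives up if it has fewer than $d/2$ certified neighbors. The leader that sampled a good clique neither loses this clique nor gives up. Any two certified neighbors of a leader are joined by a walk of two strong edges, so Lemma~\ref{lem:dict} applies to them.

\emph{Evaluating the circuit.}
Each leader numbers its sample and its certified neighbors. It tells each certified neighbor its indices and the two totals. This determines an even distribution of the gates, with $O(1+W/d)$ gates per certified neighbor. The input bits are produced as in the proof of Lemma~\ref{lem:link}. Bits involving unused indices are $0$.

Cut the circuit into $O(1)$ bands of $\lfloor\log_2\tau\rfloor$ consecutive levels. Each gate is a function of at most $\tau$ values that are inputs or gates of earlier bands. We use one access per band. In it, every node writes all the input bits and gate values that it has computed so far, under keys that include the leader's identifier. It also reads the values needed for its gates in the current band.

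Each access writes $O(\tau^6(W+N^2))$ keys, which satisfies~\eqref{eq:capacity}. Each node has
\[
O\bigl(\tau^6(N+\tau+\tau W/d)\bigr)\le d/\tau^2
\]
operations. So w.h.p.\ all gates are evaluated. The owner of the output gate rejects if its value is $1$, which w.h.p.\ happens for the leader that sampled a good clique.

A gate is left uncomputed if one of its reads returns $\bot$. Hence, in every execution, each computed value is the true value of its gate on some fixed subgraph of the leader's neighborhood. A rejection therefore implies that this neighborhood contains $K_{s-1}$, and so $G$ contains $K_s$.
\end{proof}

\end{document}
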